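\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assu}{Assumption}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Lyapunov exponents on K\"ahler manifolds of finite volume and rigidity of the equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

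\begin{document}

\maketitle

\begin{abstract}
Over a compact K\"ahler manifold, Daniel and Deroin expressed the difference between a sum of Lyapunov exponents of a flat bundle and the degree of a holomorphic subbundle as a geometric intersection number. We prove their formula over non-compact K\"ahler manifolds of finite volume, in every dimension. We then determine the structure of the equality case. For a strongly irreducible bundle, a line subbundle whose degree attains the top exponent consists of highest weight lines, and each simple factor of the monodromy is either Hermitian, with a holomorphic period map, or discrete of infinite covolume.
\end{abstract}

\section*{Introduction}

Let $E$ be a flat bundle with a Hermitian metric over a K\"ahler manifold $X$ of finite volume. Under an integrability condition, parallel transport along Brownian paths has Lyapunov exponents $\lambda_1\geq\lambda_2\geq\cdots$. For compact $X$, Daniel and Deroin \cite{DD} proved that a holomorphic subbundle $F$ of co-rank $k$ satisfies
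\begin{equation}\label{eq:ineq}
\lambda_1+\dots+\lambda_k\geq\pi\deg(F),
\end{equation}
where the degree is normalized by the volume. When $\Lambda^kE$ is strongly irreducible, they obtained the exact formula
\begin{equation}\label{eq:exact}
\lambda_1+\dots+\lambda_k-\pi\deg(F)=T_\nu\cap[D_F].
\end{equation}
Its right-hand side is the geometric intersection of a harmonic current with the divisor of $k$-planes that meet $F$. They left the non-compact case open \cite[\S3.5]{DD}.

Over curves, \eqref{eq:ineq} is due to Deroin and Dujardin \cite{DeDu} in rank two and to Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ} in general, with cusps allowed. Costantini \cite{Cos} refined it by an error term, which he showed to be exact over compact curves. Equality holds for variations of Hodge structure of weight one \cite{Kon,For} and of K3 type \cite{Fil1}, whose period domains are Hermitian symmetric. It also holds for the seven thin hypergeometric Calabi--Yau families, by a theorem of Filip \cite{Fil2}. Following experiments of Kontsevich, it was conjectured in \cite{EKMZ} that equality is tied to thinness of the monodromy.

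The closest work to ours is the recent paper of Yu and Zhang \cite{YZ}, on hyperbolic curves of finite area. They identify the left-hand side of \eqref{eq:exact} with a nonnegative analytic degree, whose vanishing forces the harmonic measure to avoid the divisor. They deduce that, in case of equality, either the monodromy is not a lattice or the subbundle is transverse to a compact orbit. This gives strict inequality for the seven arithmetic families. They show that the second alternative produces a map to a symmetric domain, assuming that the group is Hermitian, that the highest weight is a multiple of the cominuscule one, and that the subbundle takes values in the compact dual.

We prove three results, in every dimension and without any compactification of $X$. Theorem \ref{thm:formula} is formula \eqref{eq:exact} itself: no part of the intersection escapes to infinity. So the analytic and geometric degrees of \cite[\S3.5]{DD} coincide for strongly irreducible bundles. For bundles that are only irreducible, they can differ.

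Theorem \ref{thm:criterion} says that equality holds if and only if the monodromy on $\Lambda^kE$ is proximal and its limit set avoids $D_F$. In particular, equality forces a gap in the spectrum and does not depend on the K\"ahler metric.

Theorem \ref{thm:rigidity}, our main result, describes the monodromy in the equality case. The subbundle always defines a map to a product of flag manifolds, one for each simple factor $G_i$ of the real Zariski closure, and for every $i$:
\begin{quote}
\emph{either $G_i$ is Hermitian and the $i$-th component is a holomorphic map to its symmetric space, or the monodromy in $G_i$ is discrete, has infinite covolume, and has a domain of discontinuity containing the image of that component.}
\end{quote}
Thus the three assumptions of \cite{YZ} recalled above become conclusions whenever the monodromy is not thin, and the alternative ``not a lattice'' is sharpened to include discreteness. No integral structure and no Hodge structure is assumed. Proposition \ref{prop:general} proves \eqref{eq:ineq} for arbitrary flat bundles and saturated subsheaves, and reduces its equality case to these theorems. We do not determine which thin groups occur.

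The proofs use a discretization of Brownian motion, in the spirit of Furstenberg and Lyons--Sullivan \cite{LS}. As in Frostman's approach to value distribution, we then average Jensen's formula against measures with bounded logarithmic potential. The equality case relies on theorems of Gichev, Kostant and Wolf, recalled where they are used.

\tableofcontents

\section{The Lyapunov spectrum and a random walk}

This section replaces Brownian motion by a random walk on the fundamental group, and establishes Dynkin's formula over one step of the walk.

\subsection{Setting}

Let $(X,\omega)$ be a connected K\"ahler manifold of complex dimension $d$, with fundamental group $\Pi$ and universal cover $\tX$. We write $dx$ for the Riemannian volume, $(x_t)$ for the Brownian motion on $\tX$ with generator $\Delta/2$, $p_t$ for its kernel and $P_t$ for its semigroup.

\begin{assu}\label{as:base}
The volume of $X$ is finite and Brownian motion does not explode.
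\end{assu}

Every complete manifold of finite volume qualifies. Put $\mu=dx/\vol(X)$.

A flat bundle is a quotient $E=\Pi\backslash(\tX\times V)$, where $\Pi$ acts on the complex vector space $V$ with image $\Gamma\subset GL(V)$. It is \emph{strongly irreducible} if all finite index subgroups of $\Gamma$ act irreducibly. A smooth Hermitian metric $h$ on $E$ is a family of norms on $V$ with $|gv|_{gx}=|v|_x$. We fix $o\in\tX$, write $|v|=|v|_o$, and define an invariant pseudo-distance by
$$\varrho(x,y)=\sup_{v\neq0}\big|\log|v|_y-\log|v|_x\big|.$$

\begin{assu}\label{as:bundle}
The function $x\mapsto\Ex_x\sup_{t\leq1}\varrho(x,x_t)$ and the contraction $\tr_\omega R(h)$ of the Chern curvature are integrable on $X$.
\end{assu}

Both assumptions are in force throughout. The Lyapunov exponents are defined by Kingman's theorem: $\lambda_1+\dots+\lambda_k$ is the almost sure exponential growth rate of the norm of the identity from $(\Lambda^kV,|\cdot|_{x_0})$ to $(\Lambda^kV,|\cdot|_{x_t})$.

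\begin{exa}
The assumptions hold when $X$ is compact. They also follow from the bounded geometry and admissibility conditions of \cite[\S1.2, \S3.1]{DD}. This covers polarized variations of Hodge structure over quasi-projective manifolds with a metric of Poincar\'e type \cite[\S3.5]{DD}. It also covers semisimple flat bundles over hyperbolic curves of finite area, whose cusp monodromies have eigenvalues of modulus one, with their harmonic metric \cite{Sim}. In these two cases the Higgs field is bounded and the curvature is quadratic in it.
\end{exa}

Let $F\subset E$ be a saturated coherent subsheaf. It is a subbundle outside an analytic set of codimension at least $2$, and there it inherits a metric. With $\omega_{d-1}=\omega^{d-1}/(d-1)!$, define
$$\kappa_F\,dx=\pi\,c_1(F,h)\wedge\omega_{d-1},\qquad \pi\deg(F)=\int_X\kappa_F\,d\mu.$$
This is the normalization of \cite{DD}. Curvature decreases in subbundles, so $\kappa_F^+$ is integrable and $\deg(F)\in[-\infty,+\infty)$. No condition is imposed on $F$ at infinity.

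A saturated subsheaf $L$ of rank one is invertible. If $\ell$ is a local generator, then $\log|\ell(x)|_x$ is quasi-plurisubharmonic with poles in codimension at least $2$. Its Laplacian has no mass on these poles, so that
\begin{equation}\label{eq:curv}
\tfrac12\Delta\log|\ell(x)|_x=-\kappa_L
\end{equation}
as distributions.

\subsection{Regeneration of the Brownian motion}

We use Nummelin's splitting \cite{Num}. Let $B\ni o$ be a ball, relatively compact in a coordinate ball, whose translates are pairwise disjoint. Let $m$ be the normalized volume on $B$. For $c_0>0$ small enough, the symmetric kernel
$$J(x,y)=\frac{c_0}{\vol(B)}\sum_{g\in\Pi}1_{gB}(x)1_{gB}(y)$$
satisfies $J\leq p_1/2$. Then $Q=p_1-J$ is positive, symmetric and $\Pi$-invariant. The letters $J$ and $Q$ also denote the associated operators.

Start Brownian motion with law $m$. Given the path, mark each integer $n\geq1$ independently, with probability $(J/p_1)(x_{n-1},x_n)$. The first marked integer $\tau$ is a stopping time for the filtration generated by the path and the marks. Set
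$$q=\frac1{\vol(B)}\sum_{n\geq0}Q^n1_B,\qquad \cG=\int_0^1P_sq\,ds.$$
The $n$-th term of $q$ is the density of $x_n$ on the event $\{\tau>n\}$. The function $\cG$ is positive everywhere.

\begin{prop}\label{prop:walk}
\begin{enumerate}
\item The mean $\bar\tau=\Ex\tau$ is finite, and
$$\sum_gq(gx)=\sum_g\cG(gx)=\frac1{c_0\vol(B)}=\frac{\bar\tau}{\vol(X)}.$$
\item One has $x_\tau=gy$, where $y$ has law $m$ and is independent of $(\tau,g)$. The law $\theta$ of $g$ is symmetric and charges every element of $\Pi$.
\item The variable $\sup_{t\leq\tau}\varrho(o,x_t)$ is integrable. The random walk of law $\theta$ on $V$ has a finite first moment, and its Lyapunov exponents are $\gamma_i=\bar\tau\lambda_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi\geq0$ satisfy $P_1\varphi=\varphi$. Iterating $\varphi=J\varphi+Q\varphi$ gives
\begin{equation}\label{eq:kac}
\varphi(x)=c_0\vol(B)\sum_gq(g^{-1}x)\int\varphi(gy)\,dm(y)+\lim_{n\to\infty}Q^n\varphi(x),
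\end{equation}
where the limit is decreasing. The bounded $\Pi$-invariant function $u=\lim Q^n1$ satisfies $Qu=u$. Since $P_1$ preserves $\mu$, we get $\int_XJu\,d\mu=0$. So $u$ vanishes almost everywhere on $B$, and then everywhere because $Q>0$. Hence $\tau$ is almost surely finite. The first point follows from \eqref{eq:kac} with $\varphi=1$ and from $\bar\tau=\int_{\tX}q\,dx$.

On $\{\tau=n+1\}$, the law of $x_\tau$ is
$$\frac{c_0}{\vol(B)}\sum_g\langle Q^n1_B,1_{gB}\rangle\,g_*m.$$
This gives the second point, since $Q$ is positive, symmetric and invariant.

By the Markov property,
$$\Ex\sup_{t\leq\tau}\varrho(x_0,x_t)\leq\int_{\tX}q(x)\,\Ex_x\sup_{t\leq1}\varrho(x,x_t)\,dx.$$
This is finite by the first point and Assumption \ref{as:bundle}. As $\varrho(o,go)=\log\max(\|g\|,\|g^{-1}\|)$, the first moment of $\theta$ is finite. At the $n$-th marked time $\tau_n$, the path lies in $g_1\cdots g_nB$, where the pairs $(\tau_j-\tau_{j-1},g_j)$ are independent copies of $(\tau,g)$. We conclude using $\tau_n/n\to\bar\tau$, the identity $|v|_{g_1\cdots g_no}=|g_n^{-1}\cdots g_1^{-1}v|$ and the symmetry of $\theta$.
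\end{proof}

In particular the spectrum does not depend on $h$. By symmetry of $\theta$, the bundles $E$ and $E^*$ have the same spectrum.

\subsection{Dynkin's formula and degrees}

\begin{lem}\label{lem:dynkin}
Let $w$ be a measurable function on $\tX$ with $|w|\leq C(1+\varrho(o,\cdot))$. Suppose that $\frac12\Delta w=\zeta+\kappa\,dx$, where $\zeta$ is a positive Radon measure and $\kappa$ is a locally integrable $\Pi$-invariant function with $\kappa^+\in L^1(\mu)$. Then
$$\Ex[w(x_\tau)-w(x_0)]-\bar\tau\int_X\kappa\,d\mu=\int_{\tX}\cG\,d\zeta.$$
The expectation is finite, and the two sides may equal $+\infty$.
\end{lem}

\begin{proof}
Take the representative of $w$ which is locally a difference of subharmonic functions. It is defined outside a polar set and satisfies the same bound. Let $O\subset\tX$ be a relatively compact smooth domain, with exit time $T_O$ and Dirichlet heat kernel $p^O_s$. The Riesz decomposition and the Markov property give, for almost every $x\in O$,
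$$\Ex_xw(x_{1\wedge T_O})-w(x)=\int_0^1\!\int_Op_s^O(x,y)\,\big(d\zeta(y)+\kappa(y)dy\big)\,ds.$$
Let $O$ exhaust $\tX$. For almost every $x$, Assumption \ref{as:bundle} gives dominated convergence on the left. On the right, monotone convergence applies separately to $\zeta$, $\kappa^-$ and $\kappa^+$, and the last term stays finite for almost every $x$. Therefore
$$P_1w(x)-w(x)-\int_0^1P_s\kappa(x)\,ds=\int_0^1\!\int p_s(x,y)\,d\zeta(y)\,ds.$$
Integrate this against the sum of the first $n$ terms of $q$. The contribution of $P_1w-w$ telescopes to $\Ex[w(x_{\tau\wedge n})-w(x_0)]$. As $n\to\infty$, it converges by domination, thanks to Proposition \ref{prop:walk}(3). The other terms converge monotonically as before. Finally, $\int\cG\kappa\,dx=\bar\tau\int\kappa\,d\mu$ by Proposition \ref{prop:walk}(1).
\end{proof}

Assumption \ref{as:bundle} is clearly stable under duals, tensor products and finite covers. Finite covers change neither the exponents nor the normalized degrees.

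\begin{lem}\label{lem:degrees}
\begin{enumerate}
\item Every flat subbundle $W\subset E$ has degree zero. With the induced metrics, $W$ and $E/W$ satisfy Assumption \ref{as:bundle}.
\item Let $L\subset E$ be saturated of rank one and not contained in $W$. The saturation $L'$ of its image in $E/W$ satisfies $\deg(L)\leq\deg(L')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be a flat generator of $\det W$ on $\tX$ and let $w=-\log|e|_x$. Then $\frac12\Delta w=\kappa_W$ and $w(gy)-w(y)=\log|\det(g|_W)|$. The last quantity has mean zero, because $\theta$ is symmetric. Lemma \ref{lem:dynkin} with $\zeta=0$ gives $\deg(W)=0$. Now $\kappa_W$ is an integrable function minus a positive multiple of the squared norm of the second fundamental form of $W$. That form is therefore square integrable, and the contracted curvatures of $W$ and $E/W$ are integrable. Passing to $W$ or $E/W$ can only decrease $\varrho$. This proves the first point.

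For the second, we may assume that $\deg(L)$ is finite. Let $a\leq0$ be the logarithm of the norm of the map $L\to L'$. By \eqref{eq:curv}, $\frac12\Delta a\geq\kappa_j$, where $\kappa_j=\min(\kappa_L-\kappa_{L'},j)$ is integrable. Kato's inequality gives
$$\tfrac12\Delta\max(a,-R)\geq1_{\{a>-R\}}\kappa_j.$$
The function $\max(a,-R)$ is bounded and $\Pi$-invariant, so the expectation in Lemma \ref{lem:dynkin} vanishes. Hence $\int_{\{a>-R\}}\kappa_j\,d\mu\leq0$. Let $R\to\infty$ and then $j\to\infty$.
\end{proof}

\section{Regularity of harmonic measures on $\PP(E)$}

Here $E$ is strongly irreducible. We relate harmonic measures to stationary measures of the walk, and we control how the latter concentrate near hyperplanes.

\subsection{Harmonic and stationary measures}

A \emph{harmonic measure} is a probability measure $\nu$ on $\PP(E)$ invariant under leafwise Brownian motion. Such measures exist by the Krylov--Bogolyubov argument of \cite[\S2.1]{DD}. Disintegration identifies $\nu$ with a family $(\nu_x)_{x\in\tX}$ of probability measures on $\PP(V)$ such that
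$$\nu_{gx}=g_*\nu_x,\qquad\nu_x=\int p_t(x,y)\,\nu_y\,dy.$$
Put $\eta=\int\nu_x\,dm(x)$. Optional stopping at time $\tau$ shows that $\eta$ is \emph{stationary}, that is, $\eta=\sum_g\theta(g)\,g_*\eta$. The measures $\nu_x$ are mutually equivalent. By Garnett's local description \cite{Gar}, $\nu_x=\varphi(x,\cdot)\,\eta$, where $\varphi(\cdot,v)$ is positive and harmonic for $\eta$-almost every $v$.

We shall integrate $\varphi$ along divisors, so the next identity is needed at every point of $\tX$.

\begin{lem}\label{lem:density}
For $\eta$-almost every $v$ and every $y\in\tX$,
$$\varphi(y,v)=\frac{\vol(X)}{\bar\tau}\sum_g\cG(g^{-1}y)\,\frac{dg_*\eta}{d\eta}(v).$$
\end{lem}

\begin{proof}
A positive harmonic function satisfies $P_t\varphi\leq\varphi$. For fixed $(t,y)$, both sides have $\eta$-integral $1$. Both are continuous in $(t,y)$, so for almost every $v$ we have $P_t\varphi(\cdot,v)=\varphi(\cdot,v)$ identically.

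Apply \eqref{eq:kac} to $\varphi(\cdot,v)$. Since $\int Q^n\varphi(x,v)\,d\eta(v)=Q^n1(x)$ tends to $0$, the remainder vanishes for almost every $(x,v)$. Moreover $\int\varphi(gy,v)\,dm(y)$ is the density of $g_*\eta$. This proves the identity almost everywhere, with $q$ in place of $\cG$. Applying $\int_0^1P_s\,ds$ to both sides gives the result.
\end{proof}

\subsection{Limit measures}

Let $\cS$ be the closure of $\C\Gamma$ in $\End(V)$. It is a semigroup. Let $r$ be the least rank of its nonzero elements. The group $\Gamma$ is \emph{proximal} if $r=1$. Its \emph{limit set} $\Lambda_\Gamma\subset\PP(V)$ is then the set of images of rank one elements of $\cS$. This set is closed and invariant. By irreducibility, it lies in every nonempty closed invariant set.

Let $\eta$ now be any stationary probability measure on $\PP(V)$, and let $S_n=g_1\cdots g_n$ with $g_j$ independent of law $\theta$. We use the following theorems of Furstenberg and Guivarc'h--Raugi \cite{GR}, valid for strongly irreducible walks with a finite first moment. See \cite[Chapters 2 and 4]{BQ} for (a)--(c) and \cite[\S III.6]{BL} for (d).

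\begin{itemize}
\item[(a)] Proper projective subspaces are $\eta$-null, and $\iint\log\frac{|gv|}{|v|}\,d\theta\,d\eta=\gamma_1$.
\item[(b)] $\frac1n\Ex\log|\xi\circ S_n|$ tends to $\gamma_1$, uniformly over unit forms $\xi\in V^*$.
\item[(c)] Almost surely, all limit points of $S_n/\|S_n\|$ have rank $r$ and the same image $U$, and there is a measure $\eta_\infty$ such that $(S_ng)_*\eta\to\eta_\infty$ for every $g\in\Gamma$. Moreover $\Ex\eta_\infty=\eta$.
\item[(d)] $\gamma_1=\dots=\gamma_r$, and $\gamma_r>\gamma_{r+1}$ if $r<\dim V$.
\end{itemize}

The book \cite{BL} treats real matrices. To apply it, multiply each $g_j$ by an independent uniform scalar of modulus one; the walk is then strongly irreducible over $\R$.

Proximality will be a conclusion of Theorem \ref{thm:criterion}, so we must allow $r>1$. The next lemma is close to the description of stationary measures in \cite{BQ2}. We give a direct proof.

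\begin{lem}\label{lem:compact}
Almost surely, $\eta_\infty$ is carried by $\PP(U)$ and is invariant under a compact connected subgroup of $SL(U)$ which acts irreducibly on $U$.
\end{lem}

\begin{proof}
By (a), the measure $a_*\eta$ is defined for every nonzero $a\in\End(V)$ and depends continuously on $a$. Let $A$ be a limit point of $S_n/\|S_n\|$. By (c), $(Ag)_*\eta=\eta_\infty$ for $g\in\Gamma$. By continuity,
\begin{equation}\label{eq:As}
(As)_*\eta=\eta_\infty\quad\text{for all }s\in\cS\text{ with }As\neq0.
\end{equation}
In particular $\eta_\infty=A_*\eta$ is carried by $\PP(U)$ and charges no proper subspace of it. Its stabilizer $M\subset SL(U)$ is compact: otherwise a normalized sequence in $M$ would tend to a nonzero singular map preserving $\eta_\infty$.

Let $g\in\Gamma$. If $Ag|_U\neq0$, then $AgA$ is a nonzero element of $\cS$ and has rank $r$. So $Ag|_U$ is invertible, and it preserves $\eta_\infty$ by \eqref{eq:As} with $s=gA$. Thus $\Gamma$ is covered by the finitely many linear spaces
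$$\{a\in\End(V):Aa|_U\in\mathrm{span}_\C(M_j)\},$$
where the $M_j$ are the components of $M$. Some finite index subgroup of $\Gamma$ has an irreducible variety as its Zariski closure, and hence lies in one of these spaces. This subgroup spans $\End(V)$, by Burnside's theorem. The map $a\mapsto Aa|_U$ is onto $\End(U)$, so some $M_j$ spans $\End(U)$. The identity component of $M$ then spans $\End(U)$ as well.
\end{proof}

\subsection{Logarithmic potentials}

\begin{lem}\label{lem:analytic}
Let $\mathcal H$ be a finite-dimensional space of complex-valued real analytic functions on a connected manifold. If $\sigma$ is a compactly supported measure with bounded density, then $\int\big|\log|\psi|\big|\,d\sigma$ is bounded for $\psi$ in any compact subset of $\mathcal H\setminus\{0\}$.
\end{lem}

\begin{proof}
Near any pair $(\psi_0,x_0)$, Weierstrass preparation writes $\psi(x)$ as a unit times a monic polynomial in one suitable coordinate of $x$, with bounded coefficients. The logarithm of the modulus of such a polynomial is bounded in $L^1$ on a bounded interval. We conclude by compactness.
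\end{proof}

\begin{defn}
A finite positive measure $\sigma$ on $\PP(V)$ has \emph{bounded potential} if
$$\sup_{\xi\in V^*,\,|\xi|=1}\int\log\frac{|v|}{|\xi(v)|}\,d\sigma(v)<\infty.$$
\end{defn}

For proximal walks, $\eta$ itself has bounded potential. This is due to Guivarc'h under an exponential moment, to Benoist and Quint \cite{BQ3} under a second moment, and to P\'eneau \cite{Pen} under a first moment. We need a weaker property, but for all stationary measures and without proximality.

\begin{prop}\label{prop:regular}
Every stationary measure $\eta$ is a countable sum of measures with bounded potential.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:analytic} to the matrix coefficients of the group of Lemma \ref{lem:compact}, with its Haar measure. By invariance of $\eta_\infty$, there is an almost surely finite random variable $C$ such that
\begin{equation}\label{eq:fiber}
\int\log\frac{|v|}{|\xi(v)|}\,d\eta_\infty(v)\leq C-\log\|\xi|_U\|\qquad\text{for all }\xi\in V^*.
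\end{equation}
It is enough to find increasing events $\mathcal A_p\subset\{C\leq p\}$, whose union has probability one, such that
\begin{equation}\label{eq:goal}
\sup_{|\xi|=1}\Ex\big[-1_{\mathcal A_p}\log\|\xi|_U\|\big]<\infty.
\end{equation}
Indeed, with $\mathcal A_0=\emptyset$, the measures $\Ex[1_{\mathcal A_p\setminus\mathcal A_{p-1}}\eta_\infty]$ then have bounded potential and sum to $\eta$. The case $U=V$ is trivial. Assume $r<\dim V$, and put $\varepsilon=(\gamma_1-\gamma_{r+1})/6>0$.

By Oseledets' theorem, the forms $\xi$ for which $|\xi\circ S_n|$ grows at rate at most $\gamma_{r+1}$ make up a subspace of codimension $r$. They annihilate the limit points of $S_n/\|S_n\|$, so this subspace is the annihilator of $U$. Decompose a form orthogonally with respect to it. Almost surely, for all large $n$ and all unit $\xi$, we get
\begin{equation}\label{eq:upper}
|\xi\circ S_n|\leq\|\xi|_U\|\,e^{(\gamma_1+\varepsilon)n}+e^{(\gamma_1-5\varepsilon)n}.
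\end{equation}

By (b), choose an integer $b$ such that $\Ex\log|\xi\circ S_b|\geq(\gamma_1-\varepsilon)b$ for all unit $\xi$. Put $s_j=S_{(j-1)b}^{-1}S_{jb}$ and
$$I_j=\log\frac{|\xi\circ S_{jb}|}{|\xi\circ S_{(j-1)b}|},\qquad N_j=\log\max(\|s_j\|,\|s_j^{-1}\|).$$
Then $|I_j|\leq N_j$. The $N_j$ are independent, identically distributed and integrable, and they do not involve $\xi$. Choose $R$ with $\Ex[N_11_{\{N_1>R\}}]<\varepsilon b$. Almost surely, for all large $n$,
\begin{equation}\label{eq:tail}
\sum_{j\leq n}N_j1_{\{N_j>R\}}\leq\varepsilon bn.
\end{equation}
Let $\mathcal A_p$ be the event that $C\leq p$ and that \eqref{eq:upper} and \eqref{eq:tail} hold for all $n\geq p$.

Fix a unit form $\xi$. The variables $I_j1_{\{N_j\leq R\}}$ are bounded by $R$, and their conditional means given the past are at least $(\gamma_1-2\varepsilon)b$. By Azuma's inequality, the sum of the first $n$ of them is at least $(\gamma_1-3\varepsilon)bn$ outside an event of probability at most $e^{-an}$, where $a>0$ does not depend on $\xi$. On $\mathcal A_p$, outside that event and for $n\geq p$, \eqref{eq:tail} gives $|\xi\circ S_{bn}|\geq e^{(\gamma_1-4\varepsilon)bn}$. Then \eqref{eq:upper} gives
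$$\|\xi|_U\|\geq e^{-5\varepsilon bn}-e^{-6\varepsilon bn}.$$
So $-\log\|\xi|_U\|$ has an exponential tail on $\mathcal A_p$, uniformly in $\xi$. This proves \eqref{eq:goal}.
\end{proof}

\section{Geometric interpretation in finite volume}

We now compare exponents and degrees. Until Subsection \ref{sub:codim}, $E$ is strongly irreducible and $L\subset E^*$ is a saturated subsheaf of rank one. Equivalently, $L$ is the annihilator of a saturated subsheaf of $E$ of co-rank one.

\subsection{The intersection formula}

Let $\ell$ be a local generator of $L$ on $\tX$, seen as a holomorphic map to $V^*$. It defines an equivariant meromorphic map $f=[\ell]$ from $\tX$ to $\PP(V^*)$. The vectors $v$ with $\ell(\cdot)(v)\equiv0$ form a proper invariant subspace, which must be zero. For $v\neq0$, the equation $\ell(x)(v)=0$ therefore defines a divisor $Z_v$ in $\tX$. It is the trace, on the leaf through $v$, of the divisor $D_L=\{\ell(x)(v)=0\}$ of $\PP(E)$. Consider the positive measures
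$$\zeta_v=\pi\,[Z_v]\wedge\omega_{d-1}.$$
They satisfy $g_*\zeta_v=\zeta_{gv}$.

\begin{defn}[{\cite[\S3.3]{DD}}]
Let $\nu$ be a harmonic measure, with $\eta$ and $\varphi$ as above, and let $X_0\subset\tX$ be a Borel fundamental domain. The \emph{geometric intersection} of its harmonic current with $D_L$ is
$$T_\nu\cap[D_L]=\frac1{\vol(X)}\int_{\PP(V)}\int_{X_0}\varphi(y,v)\,d\zeta_v(y)\,d\eta(v).$$
\end{defn}

\begin{thm}\label{thm:formula}
Under Assumptions \ref{as:base} and \ref{as:bundle}, let $E$ be strongly irreducible and let $L\subset E^*$ be saturated of rank one. For every harmonic measure $\nu$ on $\PP(E)$,
$$\lambda_1-\pi\deg(L)=T_\nu\cap[D_L]\quad\text{in }[0,+\infty].$$
\end{thm}

\begin{proof}
We first show that every stationary probability measure $\eta$ satisfies
\begin{equation}\label{eq:stationary}
\bar\tau\big(\lambda_1-\pi\deg(L)\big)=\int_{\PP(V)}\int_{\tX}\cG\,d\zeta_v\,d\eta(v).
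\end{equation}
Set
$$u(x,v)=\log\frac{|\ell(x)(v)|}{|\ell(x)|_x},\qquad\Psi(v)=\int u(x,v)\,dm(x).$$
The function $u$ does not depend on the generator $\ell$, and $u(gx,gv)=u(x,v)$. By the Lelong--Poincar\'e formula and \eqref{eq:curv},
$$\tfrac12\Delta u(\cdot,v)=\zeta_v+\kappa_L\,dx.$$
By Lemma \ref{lem:analytic}, $\Psi(v)-\log|v|$ is a bounded function on $\PP(V)$. Proposition \ref{prop:walk} then shows that
$$c(v):=\Ex[u(x_\tau,v)-u(x_0,v)]=\sum_g\theta(g)\big(\Psi(g^{-1}v)-\Psi(v)\big)$$
is also a bounded function on $\PP(V)$. Since $\theta$ is symmetric and $\eta$ is stationary, replacing $\Psi$ by $\log|\cdot|$ does not change the $\eta$-integral of $c$. Hence (a) gives
\begin{equation}\label{eq:mean}
\int c\,d\eta=\bar\tau\lambda_1.
\end{equation}

Let $\sigma$ be a probability measure with bounded potential, and put
$$w(x)=\int\big(u(x,v)-\log|v|\big)\,d\sigma(v).$$
Then $w(x)$ differs from $\log(|\ell(x)|_o/|\ell(x)|_x)$ by a bounded function, so $|w|\leq C+\varrho(o,\cdot)$. Moreover $\frac12\Delta w=\int\zeta_v\,d\sigma(v)+\kappa_L\,dx$. Lemma \ref{lem:dynkin} and Fubini's theorem yield
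$$\int\big(c-\bar\tau\pi\deg(L)\big)\,d\sigma=\iint\cG\,d\zeta_v\,d\sigma(v).$$
Both sides are homogeneous and countably additive in $\sigma$. By Proposition \ref{prop:regular}, the identity holds for $\sigma=\eta$. With \eqref{eq:mean}, this proves \eqref{eq:stationary}.

Now let $\eta$ come from $\nu$. Lemma \ref{lem:density} gives
\begin{align*}
\bar\tau\;T_\nu\cap[D_L]&=\sum_g\int_{\PP(V)}\int_{X_0}\cG(g^{-1}y)\,d\zeta_{gv}(y)\,d\eta(v)\\
&=\sum_g\int_{\PP(V)}\int_{g^{-1}X_0}\cG\,d\zeta_v\,d\eta(v),
\end{align*}
which is the right-hand side of \eqref{eq:stationary}.
\end{proof}

\begin{rem}
Irreducibility alone is not enough. Let $\Gamma\subset U(2)$ be the irreducible representation of the symmetric group on three letters, and let $\Sigma\subset\PP(V^*)$ be the finite set of points with nontrivial stabilizer. Take for $X$ the thrice-punctured sphere $\Gamma\backslash(\PP(V^*)\setminus\Sigma)$, and for $L$ the tautological bundle. Then $\lambda_1=0$ and $\deg(L)<0$. The uniform measure on the kernels of the points of $\Sigma$ is harmonic, and its geometric intersection with $D_L$ is zero.
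\end{rem}

\subsection{Criterion of equality}

We say that $L$ \emph{avoids} a set $\Lambda\subset\PP(V)$ if $Z_v=\emptyset$ for all $v\in\Lambda$.

\begin{thm}\label{thm:criterion}
Let $E$ be strongly irreducible of rank at least $2$. The following are equivalent:
\begin{enumerate}
\item $\lambda_1=\pi\deg(L)$;
\item $L$ avoids some nonempty closed $\Gamma$-invariant subset of $\PP(V)$;
\item $\Gamma$ is proximal and $L$ avoids its limit set.
\end{enumerate}
When they hold, $L$ is a subbundle and $\lambda_1>\lambda_2$.
\end{thm}

\begin{proof}
Assume (1) and let $\eta$ be stationary. Since $\cG>0$, \eqref{eq:stationary} shows that $Z_v=\emptyset$ for $\eta$-almost every $v$. By Hurwitz's theorem, the condition $Z_v\neq\emptyset$ is open. So $L$ avoids the support of $\eta$, which is invariant because $\theta$ has full support. This is (2).

Assume that $L$ avoids a nonempty closed invariant set $\Lambda$. This compact set carries a stationary measure $\eta$, and \eqref{eq:stationary} gives (1). The limit measures $\eta_\infty$ are also carried by $\Lambda$. By Lemma \ref{lem:compact}, $\Lambda$ contains an orbit in $\PP(U)$ of a compact connected irreducible subgroup of $SL(U)$. The form $\ell(o)$ has no zero on this orbit. But Gichev \cite[Corollary 1]{Gic} proved that every orbit of a compact connected irreducible group, in a complex vector space of dimension greater than one, meets every linear hyperplane. Hence $r=1$. As $\Lambda_\Gamma\subset\Lambda$, we obtain (3), and (d) gives $\lambda_1>\lambda_2$.

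Clearly (3) implies (2). Finally, a zero of $\ell$ lies on every $Z_v$, so (2) implies that $L$ is a subbundle.
\end{proof}

Condition (2) involves neither $\omega$ nor $h$. If equality holds for one pair of metrics satisfying our assumptions, it therefore holds for all of them.

\subsection{Higher codimension and reducible bundles}\label{sub:codim}

Let $E$ be any flat bundle and let $F\subset E$ be saturated of co-rank $k$. The determinant of the annihilator of $F$ defines a saturated rank one subsheaf $L\subset\Lambda^kE^*$. Where $F$ is a subbundle, $c_1(L)=c_1(F)-c_1(E)$. So $\deg(L)=\deg(F)$ by Lemma \ref{lem:degrees}. There, $D_L$ cuts out on $\Gr(k,E)$ the divisor $D_F$ of $k$-planes meeting $F$ \cite[\S3.4]{DD}. If $\Lambda^kE$ is strongly irreducible, Theorem \ref{thm:formula} is thus formula \eqref{eq:exact}.

In general, pass to a finite cover on which the complex Zariski closure of $\Gamma$ is connected. Irreducible flat subquotients of $\Lambda^kE^*$ are then strongly irreducible. Let $W\subset\Lambda^kE^*$ be the smallest flat subbundle containing $L$, and let $W'$ be any irreducible flat quotient of $W$. The image of $L$ in $W'$ is nonzero, by minimality of $W$. Let $L'$ be its saturation.

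\begin{prop}\label{prop:general}
One has
$$\pi\deg(F)\leq\pi\deg(L')\leq\lambda_1(W')\leq\lambda_1+\dots+\lambda_k.$$
In particular \eqref{eq:ineq} always holds. If it is an equality, then for every $W'$ we have $\pi\deg(L')=\lambda_1(W')=\lambda_1+\dots+\lambda_k$.
\end{prop}

\begin{proof}
The first inequality is Lemma \ref{lem:degrees}. The second is Theorem \ref{thm:formula} for the dual of $W'$. The third holds because $W'$ is a subquotient of $\Lambda^kE^*$.
\end{proof}

\section{The monodromy in the equality case}

By Proposition \ref{prop:general}, every case of equality gives one for a line in a strongly irreducible bundle. We now describe these. Let $E$ be strongly irreducible of rank at least $2$, and let $L$ and $f$ be as before.

\subsection{Highest weight lines}

View $PGL(V)$ as a real algebraic group. Let $G$ be the identity component, for the usual topology, of the Zariski closure of the image of $\Gamma$. After passing to a finite cover, we assume that this image lies in $G$.

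The Lie algebra $\mathfrak g\subset\mathfrak{sl}(V)$ acts irreducibly, so it is semisimple. By Schur's lemma $G$ has trivial center. Therefore
$$G=G_1\times\dots\times G_s,\qquad V=V_1\otimes\dots\otimes V_s,$$
where $G_i$ is simple and $V_i$ is a nontrivial irreducible representation of $\mathfrak g_i\otimes_\R\C$. Let $\Gamma_i\subset G_i$ be the projection of the monodromy. Let $Y_i\subset\PP(V_i^*)$ be the variety of highest weight lines of $\mathfrak g_i\otimes_\R\C$, for all choices of Borel subalgebra. It is a complex flag manifold. The Segre embedding identifies $Y=\prod Y_i$ with the variety of highest weight lines in $\PP(V^*)$.

\begin{prop}\label{prop:flag}
If $\lambda_1=\pi\deg(L)$, then $f$ takes its values in $Y$.
\end{prop}

\begin{proof}
Decompose $\Sym^2V^*=\bigoplus_{j\geq0}W_j$ into irreducible representations of $\mathfrak g\otimes_\R\C$. Here $W_0$ is the Cartan component, whose highest weight is twice that of $V^*$; it has multiplicity one. Kostant's theorem (see \cite{Lic}) says that $[\xi]\in Y$ if and only if $\xi^2\in W_0$.

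Each $W_j$ defines a strongly irreducible flat quotient of $\Sym^2E^*$. If $L^2$ has nonzero image in $W_j$, then Lemma \ref{lem:degrees} and Theorem \ref{thm:formula} give
$$2\lambda_1=\pi\deg(L^2)\leq\lambda_1(W_j).$$
By Theorem \ref{thm:criterion}, $\lambda_1>\lambda_2$. So the top exponent $2\lambda_1$ of $\Sym^2E^*$ is simple, and only one index $j$ can satisfy this inequality. For that index, $\ell(x)^2\in W_j$ for all $x$.

Highest weight vectors span $V$, so one of them, say $v$, satisfies $\ell(o)(v)\neq0$. The square $v^2$ lies in the Cartan component of $\Sym^2V$, which is annihilated by all summands other than $W_0$. Hence $j=0$.
\end{proof}

\subsection{Hermitian factors and thin factors}

If $\Gamma_i$ is proximal on $V_i$, we write $\Lambda_i\subset\PP(V_i)$ for its limit set and
$$\Omega_i=\{[\xi]\in Y_i:\xi(v)\neq0\text{ for all }[v]\in\Lambda_i\}.$$
This is an open subset of $Y_i$. In that case $G_i$ is noncompact, and its highest restricted weight space in $V_i$ is a line, by the Cartan decomposition. The orbit $\mathcal F_i$ of this line is a real flag manifold of $G_i$. It is the limit set of $G_i$, so it contains $\Lambda_i$.

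The next lemma is an elementary form of the hyperbolicity of complements of hyperplanes, which is used for cycle spaces in \cite{FH}.

\begin{lem}\label{lem:proper}
The stabilizer $H_i$ of $\Lambda_i$ in $G_i$ acts properly on $\Omega_i$.
\end{lem}

\begin{proof}
The set $\Lambda_i$ is compact and spans $V_i$. So for $[\xi]\in\Omega_i$,
$$N_\xi(\xi')=\max_{[v]\in\Lambda_i}|\xi'(v)/\xi(v)|$$
is a norm on $V_i^*$, depending continuously on $\xi$. A linear lift of an element of $H_i$ which sends $\xi_1$ to $\xi_2$ is an isometry from $N_{\xi_1}$ to $N_{\xi_2}$. If $\xi_1$ and $\xi_2$ are unit forms above a fixed compact subset of $\Omega_i$, this lift and its inverse are bounded. Since $H_i$ is closed in $PGL(V_i)$, the action is proper.
\end{proof}

\begin{thm}\label{thm:rigidity}
Under Assumptions \ref{as:base} and \ref{as:bundle}, let $E$ be strongly irreducible of rank at least $2$, with the notation above. Then $\lambda_1=\pi\deg(L)$ if and only if $L$ is a subbundle, $f=(f_1,\dots,f_s)$ takes its values in $\prod Y_i$, and each index $i$ satisfies at least one of the following conditions.
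\begin{itemize}
\item[\textup{(H)}] The group $G_i$ is noncompact of Hermitian type and $Y_i$ is the compact dual of its symmetric space. The map $f_i$ takes its values in an open orbit $G_i/K_i\subset Y_i$, where $K_i$ is a maximal compact subgroup.
\item[\textup{(T)}] The group $\Gamma_i$ is discrete and has infinite covolume in $G_i$. It is proximal on $V_i$, and $\Lambda_i$ is nowhere dense in $\mathcal F_i$. The map $f_i$ takes its values in $\Omega_i$, where $\Gamma_i$ acts properly discontinuously.
\end{itemize}
\end{thm}

\begin{proof}
Assume the equality. By Theorem \ref{thm:criterion} and Proposition \ref{prop:flag}, $f$ is a holomorphic map to $Y$, $\Gamma$ is proximal and $L$ avoids $\Lambda_\Gamma$. A rank one element of $\cS$ is a tensor product of rank one endomorphisms of the $V_i$, each a limit of lifts of elements of $\Gamma_i$. So every $\Gamma_i$ is proximal and $\Lambda_\Gamma\subset\prod\Lambda_i$. The projection of $\Lambda_\Gamma$ to $\Lambda_i$ is closed and invariant, hence equal to $\Lambda_i$. It follows that $f_i(\tX)\subset\Omega_i$. In particular $\Omega_i$ is not empty.

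The closed group $H_i$ contains $\Gamma_i$. By Zariski density, its Lie algebra is an ideal of $\mathfrak g_i$. So either $H_i$ is discrete or $H_i=G_i$.

Suppose that $H_i$ is discrete. Then $\Gamma_i$ is discrete, and it acts properly discontinuously on $\Omega_i$ by Lemma \ref{lem:proper}. The set $\Lambda_i$ is not $G_i$-invariant, so $\Lambda_i\neq\mathcal F_i$. A lattice of $G_i$ acts minimally on every real flag manifold \cite[Lemma 8.5]{Mos}, so $\Gamma_i$ is not a lattice. If $\Lambda_i$ had an interior point in $\mathcal F_i$, it would be open by minimality, contradicting the connectedness of $\mathcal F_i$. Thus (T) holds.

Suppose that $H_i=G_i$, so that $\Omega_i$ is $G_i$-invariant. Let $K_i$ be a maximal compact subgroup; it is connected. Wolf \cite[\S2, \S5]{Wol} proved that a real form has finitely many orbits on a complex flag manifold, and that each open orbit contains an orbit of the maximal compact subgroup which is a complex submanifold. So $\Omega_i$ contains an open orbit $G_iz$ in which $K_iz$ is a compact connected complex submanifold. Any $v\in\Lambda_i$ defines a hyperplane of $\PP(V_i^*)$ disjoint from $\Omega_i$. Hence $K_iz$ lies in an affine space and is a point.

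By Lemma \ref{lem:proper}, all stabilizers in $\Omega_i$ are compact. The stabilizer of $z$ is therefore $K_i$, and $G_i/K_i$ is an open subset of $Y_i$. So $G_i/K_i$ has an invariant complex structure, and its inclusion in $Y_i$ is the Borel embedding. Every other orbit in $\Omega_i$ has a compact stabilizer, hence dimension at least $\dim G_i/K_i=\dim_\R Y_i$. It is thus open, and its stabilizer is a maximal compact subgroup. The connected set $f_i(\tX)$ lies in one of these orbits, and (H) holds.

For the converse, it is enough to find for each $i$ a nonempty closed $\Gamma_i$-invariant subset of $\PP(V_i)$ on which no $f_i(x)$ vanishes. Then $L$ avoids the product of these sets, and Theorem \ref{thm:criterion} applies. In case (T), take $\Lambda_i$. In case (H), let $[\xi]$ be a point of the orbit which is fixed by $K_i$, and let $G_i=K_iAN$ be an Iwasawa decomposition. By Lie's theorem, $AN$ fixes a point $[v]\in\PP(V_i)$. The orbit $G_i[v]=K_i[v]$ is compact. As $K_i$ fixes $[\xi]$, the form $\xi$ vanishes either everywhere or nowhere on this orbit. Irreducibility excludes the first possibility. So no translate of $\xi$ vanishes on $G_i[v]$, which is the required set.
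\end{proof}

\begin{rem}
Both alternatives occur. The formulas in weight one and for K3 surfaces belong to (H). The Zariski dense Kleinian groups of \cite[\S4.2]{DD} and the seven thin families of \cite{Fil2} belong to (T). Exterior tensor products of such examples, over the product of the bases, have factors of both kinds.
\end{rem}

\section{Applications}

We draw two consequences for arbitrary subsheaves, with no irreducibility assumption on exterior powers.

\subsection{Lattices and dense subgroups}

\begin{prop}
Let $G'\subset GL(V)$ be a connected semisimple real Lie group without compact factors. Suppose that $\Gamma$ is a lattice in $G'$ or a dense subgroup of $G'$. Let $F$ be a saturated subsheaf of positive degree for which \eqref{eq:ineq} is an equality. Then every line $L'$ of Subsection \ref{sub:codim} is the pullback of a homogeneous line bundle by an equivariant holomorphic map from $\tX$ to the Hermitian symmetric space of a nontrivial product of factors of $G'$.

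In particular, if $G'$ has no Hermitian factor, \eqref{eq:ineq} is strict for every $F$ of positive degree.
\end{prop}

\begin{proof}
The group $\Gamma$ is Zariski dense in $G'$, by Borel's theorem in the lattice case. So $W'$ is a representation of $G'$. By Proposition \ref{prop:general}, $\pi\deg(L')=\lambda_1(W')>0$. A flat line bundle has exponent zero, since $\theta$ is symmetric, so $W'$ has rank at least $2$. Apply Theorem \ref{thm:rigidity} to its dual. Each $G_i$ is a simple quotient of $G'$. If $\Gamma$ is dense, then $\Gamma_i$ is not discrete. If $\Gamma$ is a lattice and $\Gamma_i$ is discrete, the finite invariant measure of $G'/\Gamma$ pushes forward to $G_i/\Gamma_i$, so $\Gamma_i$ is a lattice. Hence (T) never holds, and all factors satisfy (H).
\end{proof}

\subsection{Symplectic monodromy}

The following is a converse to the formula of Kontsevich and Forni. A Lagrangian subspace of $\C^{2n}$ is \emph{definite} if the Hermitian form associated with the real symplectic form is definite on it. Up to the sign of the polarization, a holomorphic definite Lagrangian subbundle is a variation of Hodge structure of weight one.

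\begin{prop}
Let $\Gamma$ be Zariski dense in $\Sp(2n,\R)$, acting on $V=\C^{2n}$, and let $F$ be a saturated subsheaf of co-rank $k$, with $0<k<2n$. If \eqref{eq:ineq} is an equality, then $F$ is a definite Lagrangian subbundle, or $\Gamma$ is discrete of infinite covolume.
\end{prop}

\begin{proof}
Let $j=\min(k,2n-k)$. The irreducible summands of $\Lambda^kV^*$ are the primitive parts of $\Lambda^jV,\Lambda^{j-2}V,\dots$. Their top exponents are $\lambda_1+\dots+\lambda_j$, $\lambda_1+\dots+\lambda_{j-2}$, and so on. The Lyapunov vector of a Zariski dense walk with a finite first moment lies in the open Weyl chamber \cite[Theorem 10.9]{BQ}, so $\lambda_n>0$. By Proposition \ref{prop:general}, $W$ is the first summand. Its variety $Y$ is the Grassmannian of isotropic $j$-planes.

Apply Theorem \ref{thm:rigidity}. In case (T), $\Gamma$ is discrete of infinite covolume. In case (H), each plane $f(x)$ is fixed by a conjugate of $U(n)$. The only nonzero proper subspaces of $\C^{2n}$ invariant under such a group are two definite Lagrangians. So $k=n$ and $F$ is a definite Lagrangian subbundle.
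\end{proof}

Consider a real polarized variation of Hodge structure of weight three, with $h^{3,0}$ and $h^{2,1}$ nonzero and with Zariski dense symplectic monodromy. Let the base be a quasi-projective manifold of any dimension, with a metric of Poincar\'e type. No step of the Hodge filtration is a definite Lagrangian. So equality for any nontrivial step forces the monodromy to be discrete of infinite covolume. For the seven arithmetic hypergeometric families, this contains the strict inequality that was obtained conditionally in \cite[\S4.3]{DD} and proved in \cite{YZ}.

\end{document}
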